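\documentclass{amsproc}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\Bbbk}
\newcommand{\HH}{\mathbb H}
\newcommand{\IH}{\mathscr H}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\Psm}{\mathsf{Psm}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\rc}{\mathring{\mathtt c}}
\newcommand{\tv}{\mathtt v}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Int}{int}

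\title{Poincar\'e duality characterizes intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Intersection cohomology is defined by prescribing a perversity, or a cone formula. We show that these prescriptions follow from axioms of Eilenberg--Steenrod type.

Consider a cochain functor on PL pseudomanifolds and stratified maps which satisfies the Mayer--Vietoris, homotopy and dimension axioms, and which has no class supported at the apex of a cone. Suppose that its Poincar\'e dual is again such a functor. We prove that it satisfies the cone formula of a Goresky--MacPherson perversity, except possibly in one degree for each codimension, and that it does not depend on the stratification. On any Witt space where it is self-dual, it is the middle perversity intersection cohomology. For functors defined on all filtered polyhedra, a cone formula holds without any hypothesis of duality.

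The coefficients are in a field. Over a principal ideal domain, we deduce that the torsion condition of Goresky and Siegel cannot be avoided by any such theory.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Poincar\'e duality was extended to singular spaces by M.~Goresky and R.~MacPherson \cite{GM1,GM2}; see \cite{Kl} for the history. Their theory is determined by a local rule. If $L$ is a compact pseudomanifold of dimension $c-1$, the intersection cohomology of the open cone on $L$ is
\begin{equation}\label{eq:cone}
\IH^j_{\ov p}(\rc L)=
\begin{cases}
\IH^j_{\ov p}(L)&\text{if } j\leq \ov p(c),\\
0&\text{if } j>\ov p(c).
\end{cases}
\end{equation}
Three choices are built into this construction.
\begin{enumerate}[(1)]
\item The classes of $L$ which extend over the cone are selected by their degree, with a bound that does not depend on $L$.
\item The bounds satisfy $\ov p(2)=0$ and $\ov p(c)\leq \ov p(c+1)\leq \ov p(c)+1$.
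\item A self-dual theory is obtained by keeping the lower half of the cohomology of each link.
\end{enumerate}
The known characterizations of intersection cohomology take the truncation as a hypothesis. This is so for the support axioms of \cite{GM2} and for the comparison theorem of H.~King \cite[Theorem 10]{Ki}. The self-dual sheaves classified by M.~Banagl \cite{Ba1} (see also \cite{ABLMP}) are likewise assumed to lie between the two middle perversities. Duality on a given space does not impose these choices. Other self-dual complexes come from intersection spaces \cite{Ba2,AEF} and, in positive characteristic, from resolutions of singularities \cite{HW}.

In \cite{CST}, D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e present intersection cohomology as a cochain functor. They prove that their blown-up complex is natural for stratified maps, has a Mayer--Vietoris sequence and is unchanged by a product with $\R$, and then they establish \eqref{eq:cone}. The purpose of this article is a converse: \emph{together with Poincar\'e duality and one minimality condition, these formal properties force the three choices above.}

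\medskip
The first part sets up the axioms. A \emph{theory} is a cochain functor $F$ with the three properties just listed, whose value on a point is the ground field. A theory can always be enlarged by adding complexes supported on the singular set. To exclude this, we ask that it be \emph{reduced}, which means that the restriction
$$F^*(\rc L)\longrightarrow F^*(\rc L\setminus\{\tv\})\cong F^*(L)$$
is injective. No axiom says which classes of $L$ extend over the cone, or in which degrees. The main tool is Proposition~\ref{prop:handle}: in a reduced theory, every nonzero class is detected by a single handle lying in the regular part.

\medskip
The second part draws the consequences. Theorem~\ref{thm:A} concerns a reduced theory $F$ on pseudomanifolds whose Verdier dual is also a theory. We show that there are a Goresky--MacPherson perversity $\ov p$ and degrees $e(c)\in\{\ov p(c),\ov p(c)+1\}$ such that, for every link $L$ of dimension $c-1$,
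\begin{equation}\label{eq:main}
F^j(\rc L)=
\begin{cases}
F^j(L)&\text{if } j<e(c),\\
0&\text{if } j>e(c).
\end{cases}
\end{equation}
The dual theory has the complementary perversity, and both are independent of the stratification. The proof plumbs together the handles which detect a class of $F$ and a class of its dual. If the degrees of these classes are too large, this produces two classes which extend over a cone and have a nonzero intersection number on its link, and duality forbids this.

The blown-up complex is defined on arbitrary filtered spaces. Theorem~\ref{thm:B} states that a reduced theory defined on all filtered polyhedra satisfies \eqref{eq:main}, for some degrees $e(c)$, with no hypothesis of duality.

Theorem~\ref{thm:C} is the uniqueness statement. In either setting, if $F$ satisfies Poincar\'e duality on Witt spaces, there is a natural isomorphism
$$F^*(X)\cong \IH^*_{\ov m}(X)$$
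for compact Witt spaces $X$, where $\ov m$ is the middle perversity. It suffices to assume the symmetry of Betti numbers, $\dim F^j(X)=\dim F^{\dim X-j}(X)$. Corollary~\ref{cor:pid} treats principal ideal domains.

The last section discusses the hypotheses. In particular, the degree $e(c)$ has to be left out of \eqref{eq:main}. We do not classify the subspaces which can occur in that degree.

\bigskip
We work with PL spaces. Coefficients are in a fixed field $\K$, unless another ring is mentioned.

\part{Cohomology theories on stratified spaces}

This part contains the axioms and the detection principle on which the proofs rest.

\section{Some reminders.}\label{sec:reminders}

We follow the terminology of \cite[Section 1]{CST}.

A \emph{filtered polyhedron} is a locally compact, finite-dimensional polyhedron $X$ with a filtration $X_0\subset\dots\subset X_n=X$ by closed subpolyhedra. The integer $n$ is its \emph{formal dimension}; it need not be the topological one. The points of $X_i\setminus X_{i-1}$ have \emph{codimension} $n-i$, and only these codimensions matter. The components of $X_i\setminus X_{i-1}$ are the \emph{strata}. A point is \emph{regular} if its codimension is $0$, and \emph{singular} otherwise. Subpolyhedra of $X$, and products of $X$ with a manifold, inherit the codimensions of $X$.

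A continuous map is \emph{stratified} if it sends each stratum into a stratum of smaller or equal codimension. We denote by $\Fil$ the category of filtered polyhedra and stratified maps.

Let $L$ be compact, possibly empty, with all its codimensions at most $c$. The open cone $\rc L$ is the union of $L\times\,]0,\infty[$ and an apex $\tv$, to which we give codimension $c$. We identify $L$ with $L\times\{1\}$. The cone is \emph{standard} if $L$ has formal dimension $c-1$. Cones are standard unless we say otherwise. The suspension $\Sigma L$ is the union of two cones.

By a \emph{pseudomanifold} we mean a PL stratified pseudomanifold without strata of codimension one, whose regular part is orientable. Its formal and topological dimensions agree. A point of codimension $c>0$ has a neighborhood $\R^{n-c}\times\rc L$, where the \emph{link} $L$ is a compact pseudomanifold of dimension $c-1$. Pseudomanifolds form a full subcategory $\Psm$ of $\Fil$.

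A \emph{GM-perversity} is a sequence of integers $\ov p(c)$, $c\geq2$, satisfying condition (2) of the Introduction. Its complement is $D\ov p(c)=c-2-\ov p(c)$, and the middle perversity is $\ov m(c)=\lfloor (c-2)/2\rfloor$. The \emph{Deligne sheaf} $\bP_{\ov p}$ is, up to isomorphism, the only constructible complex which extends the constant sheaf of the regular part and satisfies \eqref{eq:cone}, via restriction, on the conical neighborhoods \cite[Section 3]{GM2}. Its hypercohomology is the blown-up cohomology $\IH^*_{\ov p}$ \cite{CST2}. A pseudomanifold is a \emph{Witt space} \cite{Si} if $\IH^r_{\ov m}(L)=0$ for each link $L$ of even dimension $2r$.

\subsection{Regular handles}\label{subsec:handles}
Triangulations are always compatible with the filtration. We write $\mathring\rho$ for the interior of a simplex $\rho$ and $L_\rho$ for its simplicial link. Its open star is $\st\rho\cong\mathring\rho\times\rc L_\rho$, where the cone need not be standard.

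Let $X$ be compact and triangulated, and let $K$ be a subcomplex. Denote by $X_K$ the union of the closed stars, in the second barycentric subdivision, of the barycenters of the simplices not in $K$. The inclusions of $X_K$ and of its interior in $X\setminus K$ are homotopy equivalences, through homotopies preserving codimension. If $X$ is a pseudomanifold, $X_K$ is a pseudomanifold with collared boundary.

Let $\sigma$ be a simplex not in $K$, with $\partial\sigma\subset K$. Suppose that $\st\sigma$ is a PL manifold of dimension $t+\dim\sigma$ consisting of regular points. Then
$$X_K=X_{K\cup\sigma}\cup h,\qquad h\cong D^t\times D^{\dim\sigma},\qquad h\cap X_{K\cup\sigma}=\partial D^t\times D^{\dim\sigma},$$
see \cite[Chapter 6]{RS}. We call $h$ a \emph{regular handle of index $t$}.

\section{The axioms.}\label{sec:axioms}

In this section, $\mathsf C$ denotes either $\Psm$ or $\Fil$.

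\begin{definition}\label{def:theory}
A \emph{theory} on $\mathsf C$ is a contravariant functor $F$ from $\mathsf C$ to cochain complexes, uniformly bounded below, whose cohomology $F^*(X)=H^*(F(X))$ has the following properties.
\begin{enumerate}[(i)]
\item \emph{Mayer--Vietoris.} One has $F^*(\emptyset)=0$. If $X$ is the union of two open subsets $U$ and $V$, then $F(X)$ maps quasi-isomorphically to the homotopy fiber of $F(U)\oplus F(V)\to F(U\cap V)$.
\item \emph{Homotopy.} The projection induces an isomorphism $F^*(X)\cong F^*(X\times\R)$.
\item \emph{Dimension.} The cohomology of a regular point is $\K$, in degree $0$.
\end{enumerate}
The theory is \emph{reduced} if $F^*(\rc L)\to F^*(L)$ is injective for each cone with singular apex. In $\Psm$, this refers to the standard cones on compact pseudomanifolds. In $\Fil$, it refers to all cones.
\end{definition}

For a standard cone, we set
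$$W^j_F(L)=\operatorname{Im}\big(F^j(\rc L)\to F^j(L)\big).$$
These subspaces are preserved by pull-back along stratified maps between spaces of the same formal dimension. By (ii), stratified homotopic maps agree in cohomology. The map from $X$ to a point gives a class $1\in F^0(X)$, and $1\in W^0_F(L)$. If $A\subset X$ are objects of $\mathsf C$, we let $F^*(X,A)$ be the cohomology of the homotopy fiber of $F(X)\to F(A)$.

We denote by $\bF_X$ the complex of sheaves on $X$ associated to the presheaf $U\mapsto F(U)$.

\begin{definition}
Let $F$ and $G$ be theories on $\Psm$. We say that $G$ is a \emph{dual} of $F$ if, for each pseudomanifold $X$ of dimension $n$, there is an isomorphism $\bG_X\cong(\mathbb D\bF_X)[-n]$ in the derived category, where $\mathbb D$ is the Verdier dual. No compatibility between these isomorphisms is required.
\end{definition}

\begin{example}\label{ex:deligne}
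Let $\ov p$ be a GM-perversity. The blown-up complex $\widetilde N^*_{\ov p}$ is a reduced theory on $\Psm$, by \cite[Sections 8--12]{CST}. By \cite{CST2} and \cite[Section 5.3]{GM2}, the theory $\widetilde N^*_{D\ov p}$ is a dual of it.

Deligne's construction gives a model on the whole of $\Fil$, for any nondecreasing sequence $\ov p(c)\geq0$; compare \cite{CC}. Let $X^{\leq c}$ be the open set of points of codimension at most $c$. Start with the constant sheaf on $X^{\leq 0}$. To pass from $X^{\leq c-1}$ to $X^{\leq c}$, take the Godement resolution, its direct image and the truncation $\tau_{\leq\ov p(c)}$. At the end, take the sections of the Godement resolution. Each step is functorial, since a stratified map $X\to Y$ sends $X^{\leq c}$ into $Y^{\leq c}$. The theory is reduced: on a cone with apex of codimension $c$, its value is the truncation of its value on $(\rc L)^{\leq c-1}$, and this open set does not contain the apex.
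\end{example}

\begin{lemma}\label{lem:sheaf}
Let $F$ be a theory and $X$ a triangulated object of $\mathsf C$.
\begin{enumerate}[\rm (a)]
\item The cohomology sheaves of $\bF_X$ are constant on each open simplex $\mathring\rho$, with stalk $F^*(\st\rho)$. On the regular part, $\bF_X$ is the constant sheaf $\K$.
\item If $U$ is a finite union of open stars, then $F^*(U)\cong\HH^*(U;\bF_X)$.
\item If $F$ is reduced and $\rho$ is singular or not maximal, the restriction $F^*(\st\rho)\to F^*(\st\rho\setminus\mathring\rho)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A point of $\mathring\rho$ has a basis of neighborhoods whose inclusions in $\st\rho$ are stratified homotopy equivalences. If $\rho$ is regular, its star is regular and contractible.

(b) For one star this follows from (a) and \cite[Proposition 8.1.4]{KS}. The intersection of two stars is a star or is empty, so the Mayer--Vietoris axiom gives the general case.

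(c) If $\rho$ is regular and not maximal, the source is spanned by $1$, and $\st\rho\setminus\mathring\rho$ is regular and nonempty. Let $\rho$ be singular. In $\Fil$, we apply the definition to $\rc L_\rho$. In $\Psm$, we choose a conical neighborhood $\R^s\times\rc L\subset\st\rho$ of a point of $\mathring\rho$. By (a), it has the same cohomology as $\st\rho$. This cohomology injects into that of $\R^s\times(\rc L\setminus\{\tv\})$, which is a subset of $\st\rho\setminus\mathring\rho$.
\end{proof}

Part (b) applies to the complement of any subpolyhedron in a compact object. By (c) and descending induction on $\dim\rho$, the stalks of a reduced theory have finite total dimension.

We shall use the following standard consequence of Verdier duality.

\begin{lemma}\label{lem:duality}
Let $L$ be a compact pseudomanifold of dimension $c-1$. Let $\bF$ and $\bG\cong(\mathbb D\bF)[-s-c]$ be complexes on $\R^s\times\rc L$, constructible for the decomposition induced by a triangulation of $L$.
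\begin{enumerate}[\rm (a)]
\item The restrictions of $\bF$ and $\bG$ to $L$ are dual to each other. In particular there is a perfect pairing between $\HH^j(L;\bF)$ and $\HH^{c-1-j}(L;\bG)$.
\item For this pairing, the images of $\HH^*(\rc L;\bF)$ and of $\HH^*(\rc L;\bG)$ are the annihilators of each other.
\item If $\HH^*(\rc L;\bF)\to\HH^*(L;\bF)$ is injective, the same holds for $\bG$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complexes are constant along $\R^s$ and along the open rays of the cone. This gives (a) and allows us to take $s=0$. Consider the exact sequence
$$\HH^j(\rc L;\bF)\longrightarrow\HH^j(L;\bF)\xrightarrow{\ \delta\ }\HH^{j+1}_{\mathrm c}(\rc L;\bF)\longrightarrow\HH^{j+1}(\rc L;\bF)\longrightarrow\HH^{j+1}(L;\bF).$$
The map $\delta$ is the extension by zero from $L\times\,]0,\infty[$. It is therefore the transpose of the restriction $\HH^{c-1-j}(\rc L;\bG)\to\HH^{c-1-j}(L;\bG)$, and (b) follows. Under the hypothesis of (c), $\delta$ is onto, so its transpose is injective.
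\end{proof}

Thus a dual of a reduced theory is reduced.

\section{Detection of classes by a regular handle.}\label{sec:handle}

A class of a reduced theory may vanish on the whole regular part. Nevertheless, we show that it restricts to the nonzero Thom class of a regular handle on a suitable subspace. We need a relative version, for a set of classes.

\begin{proposition}\label{prop:handle}
Let $F$ be a reduced theory on $\mathsf C$, let $X$ be a compact object, and let $B\subset X$ be a closed subpolyhedron. Let $S$ be a set of nonzero elements of $\HH^k(X,B;\bF_X)$. Say that a closed subpolyhedron $K$, disjoint from $B$, is a \emph{carrier} if some element of $S$ vanishes on $(X\setminus K,B)$.

If a carrier exists, there are a triangulation of $X$, a subcomplex $K$ and a simplex $\sigma$ with $\partial\sigma\subset K$ such that
\begin{enumerate}[\rm (a)]
\item $K\cup\sigma$ is a carrier and $K$ is not,
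\item $X_K$ is the union of $X_{K\cup\sigma}$ and a regular handle of index $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the coefficients $\bF_X$. Fix a triangulation $\mathcal T$ of $(X,B)$. Call $(K,\sigma)$ \emph{critical} if $K$ is a subcomplex and $\sigma$ a simplex of some subdivision of $\mathcal T$, with $\partial\sigma\subset K$, and (a) holds. The empty set is not a carrier. So, adding the simplices of a carrier one at a time, by increasing dimension, we meet a critical pair.

For a critical pair, let $\rho$ be the simplex of $\mathcal T$ with $\mathring\sigma\subset\mathring\rho$. Choose the pair so that $\dim\rho$ is as large as possible. Set $t=\dim\rho-\dim\sigma$ and $O=X\setminus K$. Let $x\in S$ be a class which vanishes on $(O\setminus\mathring\sigma,B)$. Its restriction to $(O,B)$ is nonzero, and comes from a class with supports, $\xi\in\HH^k_{\mathring\sigma}(O)$.

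\smallskip
$\bullet$ \emph{The simplex $\rho$ is maximal in $\mathcal T$.} Suppose that $L_\rho\neq\emptyset$. The cone transverse to $\sigma$ is PL homeomorphic to $\R^t\times\rc L_\rho$, compatibly with the simplices of $\mathcal T$. Hence
$$\st\sigma\cong\mathring\sigma\times\R^t\times\rc L_\rho,$$
and $\bF_X$ is pulled back from the last factor. This star is contained in $O$ and does not meet $B$. Let $\mathtt cL_\rho\subset\rc L_\rho$ be the closed cone bounded by $L_\rho$, and put
$$E=\mathring\sigma\times\{0\}\times\mathtt cL_\rho,\qquad C=\mathring\sigma\times\{0\}\times L_\rho.$$
The closures of $E$ and $C$ in $X$ are the joins of $\partial\sigma$ with compact subpolyhedra of the transverse cone. Since $\partial\sigma\subset K$, both sets are closed in $O$, and $K\cup C$ is a closed subpolyhedron disjoint from $B$. There is an exact sequence
$$\HH^k_C(O)\longrightarrow\HH^k_E(O)\longrightarrow\HH^k_{E\setminus C}(O\setminus C).$$
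By excision and the K\"unneth formula, the map $\HH^k_{\mathring\sigma}(O)\to\HH^k_{E\setminus C}(O\setminus C)$ is identified with
$$\HH^{k-t}_{\{\tv\}}(\rc L_\rho)\longrightarrow\HH^{k-t}(\rc L_\rho).$$
This map is zero, by Lemma~\ref{lem:sheaf}(c). So the image of $\xi$ in $\HH^k_E(O)$ comes from $\HH^k_C(O)$, and $K\cup C$ is a carrier.

Subdivide so that $K\cup C$ is a subcomplex, and add its simplices to $K$ one at a time. We meet a critical pair $(K',\sigma')$ with $\mathring\sigma'\subset C$. But $C$ is covered by open simplices of $\mathcal T$ which have $\rho$ as a proper face. This contradicts the choice of $(K,\sigma)$.

\smallskip
$\bullet$ \emph{Conclusion.} As $\rho$ is maximal, $\mathring\rho$ is open in $X$ and contains $\st\sigma$. If $\rho$ were singular, $\bF_X$ would vanish on $\mathring\rho$ by Lemma~\ref{lem:sheaf}(c), and $\xi$ would be zero. So $\rho$ is regular and $\sigma$ gives a regular handle of index $t$. Finally, $\HH^*_{\mathring\sigma}(O)$ is concentrated in degree $t$, whence $t=k$.
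\end{proof}

For $M=X_K$, we write $F^*(M)$ for $F^*(X\setminus K)$. This is the cohomology of the interior of $M$, and of $M$ itself when $\mathsf C=\Fil$. If $M=M_0\cup h$ with $h$ a regular handle of index $k$, we denote by $[h]\in F^k(M)$ the image of a generator of $F^k(M,M_0)\cong\K$. It is the Thom class of the cocore of $h$. Taking $B=\emptyset$ and $S=\{x\}$, we obtain the following.

\begin{corollary}\label{cor:handle}
Let $F$ be reduced, $X$ compact and $0\neq x\in F^k(X)$. There is a subpolyhedron $M=M_0\cup h$ of the form $X_K$, with $h$ a regular handle of index $k$, such that $x|_M=[h]\neq0$ for a suitable choice of generator.
\end{corollary}

\part{Consequences of the axioms}

We derive the cone formula, first from duality and then from functoriality on filtered polyhedra. The uniqueness theorem follows from either version.

\section{Theories in duality. Theorem~\ref{thm:A}.}\label{sec:A}

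The perversity of a theory can be read on products of spheres. Fix $c\geq2$. For $1\leq j\leq c-2$, let $s_j\in H^j(S^j\times S^{c-1-j})$ be the pull-back of a generator of the first factor. Let $s_0=1$ and $s_{c-1}$ be the two generators of $H^*(S^{c-1})$.

\begin{definition}
The \emph{perversity} of a theory $F$ is $\ov p_F(c)=\max\{j\mid s_j\in W^j_F\}$.
\end{definition}

\begin{theorem}\label{thm:A}
Let $F$ be a reduced theory on $\Psm$ which has a dual $G$.
\begin{enumerate}[\rm (a)]
\item For each $c\geq2$, there is an integer $e(c)$ with the following property. For every compact pseudomanifold $L$ of dimension $c-1$, the restriction $F^j(\rc L)\to F^j(L)$ is an isomorphism if $j<e(c)$, and $F^j(\rc L)=0$ if $j>e(c)$.
\item The sequence $\ov p_F$ is a GM-perversity, $\ov p_G=D\ov p_F$, and $e(c)$ is equal to $\ov p_F(c)$ or to $\ov p_F(c)+1$.
\item If $X'$ is obtained from a compact pseudomanifold $X$ by refining its stratification, the identity induces an isomorphism $F^*(X)\cong F^*(X')$. Hence $F^*(X)$ depends only on the underlying polyhedron.
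\end{enumerate}
\end{theorem}

The theorem rests on the next inequality.

\begin{proposition}\label{prop:plumbing}
Let $F$ and $G$ be as in Theorem~\ref{thm:A}, and let $L$ and $L'$ be compact pseudomanifolds of dimension $c-1\geq1$. If $W^a_F(L)\neq0$ and $W^b_G(L')\neq0$, then $a+b\leq c-1$.
\end{proposition}

We first deduce the theorem, and prove the proposition afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(a) Let $e(c)$ be the largest $j$ such that $W^j_F(L)\neq0$ for some $L$ of dimension $c-1$. It exists because $1\in W^0_F$ and, by Corollary~\ref{cor:handle}, $F^j(L)=0$ for $j>c-1$. Since $F$ is reduced, $F^j(\rc L)=0$ for $j>e(c)$. If $j<e(c)$, then $e(c)+(c-1-j)\geq c$, and Proposition~\ref{prop:plumbing} gives $W^{c-1-j}_G(L)=0$ for every $L$. By Lemma~\ref{lem:duality}(b), $W^j_F(L)=F^j(L)$.

\smallskip
(b) By (a), $s_j\in W_F$ if and only if $j\leq\ov p_F(c)$. The same holds for $G$, which is reduced and has $F$ as a dual. Lemma~\ref{lem:duality}(b) gives
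$$s_j\in W_F\iff s_{c-1-j}\notin W_G.$$
(When $2j=c-1$, observe that $W^j_F(S^j\times S^j)$ and $W^j_G(S^j\times S^j)$ are stable under all self-maps, so each is zero or the whole of $H^j$.) It follows that $\ov p_F(c)+\ov p_G(c)=c-2$. Both terms are nonnegative, so both vanish for $c=2$.

For $1\leq j\leq c-2$, consider the map $S^j\times S^{c-j}\to S^j\times S^{c-1-j}$ which is the identity on the first factor and is constant on the second. Its cone is stratified. Hence $\ov p_F(c)\leq\ov p_F(c+1)$. The same inequality for $G$ reads $\ov p_F(c+1)\leq\ov p_F(c)+1$.

Finally, with $j=\ov p_F(c)\leq c-2$, the relations $s_j\in W_F$ and $s_{j+1}\notin W_F$ give $j\leq e(c)\leq j+1$.

\smallskip
(c) The identity $X'\to X$ is stratified, and induces morphisms $\bF_X\to\bF_{X'}$ and $\bG_X\to\bG_{X'}$. Triangulate $X'$. We show that both are isomorphisms on each $\mathring\rho$, by descending induction on $\dim\rho$. This is clear if $\rho$ is maximal. Otherwise, they are isomorphisms on $\st\rho\setminus\mathring\rho$. By Lemma~\ref{lem:sheaf}(c), they are then injective on the cohomology of $\st\rho$. For either stratification, Lemmas~\ref{lem:sheaf}(c) and~\ref{lem:duality}(b) give
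$$\dim F^*(\st\rho)+\dim G^*(\st\rho)=\dim F^*(\st\rho\setminus\mathring\rho).$$
The right-hand side is the same for $X$ and $X'$, so the two injections are bijective.

Two stratifications of an $n$-dimensional pseudomanifold have a common refinement, given by the skeleta of dimension at most $n-2$ of a triangulation compatible with both. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plumbing}]
Suppose that $d=a+b\geq c$. Let $x\in F^a(\rc L)$ and $y\in G^b(\rc L')$ have nonzero restrictions to $L$ and $L'$. Corollary~\ref{cor:handle} gives pseudomanifolds with boundary
$$M=M_0\cup h\subset L,\qquad M'=M'_0\cup h'\subset L',$$
with regular handles of indices $a$ and $b$, such that $x|_M=[h]\neq0$ and $y|_{M'}=[h']\neq0$. In particular $a,b\leq c-1$, and so $a,b\geq1$.

\smallskip
$\bullet$ \emph{The plumbing.} Let $D$ be a disk of dimension $d-c+1\geq1$. Identify both $h\times D$ and $h'\times D$ with $Q=D^a\times D^b$, in such a way that their attaching regions are $\partial D^a\times D^b$ and $D^a\times\partial D^b$ respectively. As in Milnor's plumbing of disk bundles, set
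$$P=(M\times D)\cup_Q(M'\times D).$$
This is a compact $d$-dimensional pseudomanifold with boundary. It is orientable, because $Q$ is a ball. Let $\Lambda$ be the compact pseudomanifold obtained by attaching a cone to $\partial P$. The apex $\mathtt w$ of this cone has codimension $d$.

Let $A$ and $A'$ be the interiors of $M\times D$ and $M'\times D$. They are open in $P$, and
$$A\cup A'=\Int P,\qquad A\cap A'=\Int Q.$$

\smallskip
$\bullet$ \emph{Two classes which extend over $\rc\Lambda$.} The projection $M\times D\to M$ sends $Q$ onto the ball $h$. Extend it to a map $f\colon P\to L$ with $f(M'\times D)\subset h$. This map is stratified, since $h$ is regular and no singular stratum of $P$ meets $Q$.

Coning $f|_{\partial P}$ gives a map $\Lambda\to\rc L$ which sends $\mathtt w$ to the apex. It is stratified because $d\geq c$. Extend it radially to a stratified map $\rc\Lambda\to\rc L$. The pull-back of $x$ then restricts to a class $\tilde x\in W^a_F(\Lambda)$. By construction,
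\begin{equation}\label{eq:restrictions}
\tilde x|_A=\theta,\qquad \tilde x|_{A'}=0,
\end{equation}
where $\theta$ is a Thom class of the closed submanifold $\{0\}\times\Int D^b$ of $A$.

Exchanging the roles of $L$ and $L'$, we get $\tilde y\in W^b_G(\Lambda)$. It vanishes on $A$. Its restriction to $A'$ is a Thom class $\theta'$ of $\Int D^a\times\{0\}$, and $\theta'\neq0$ in $G^b(A')$.

By Lemma~\ref{lem:duality}, the duality on $\rc\Lambda$ restricts to a duality between $\bF_\Lambda$ and $\bG_\Lambda$, for which
\begin{equation}\label{eq:zero}
\langle\tilde x,\tilde y\rangle=0.
\end{equation}
We also write $\langle-,-\rangle$ for the induced perfect pairings on open subsets of $\Lambda$, one of the two arguments having compact support. They are compatible with restriction and extension by zero. On $\Int Q$, the pairing is a nonzero multiple of the usual one.

\smallskip
$\bullet$ \emph{The restrictions to $\Int P$ have compact supports.} Since $\theta'\neq0$, there is a class $z\in\HH^a_{\mathrm c}(A';\bF_\Lambda)$ with $\langle z,\theta'\rangle=1$. Let $\ov z$ be its image in $F^a(\Int P)$.

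The restriction of $\ov z$ to $A'=\Int M'\times\Int D$ is zero. Indeed, a compact subset of $A'$ misses some slice $\Int M'\times\{u\}$, and the inclusion of this slice is a stratified homotopy equivalence.

The restriction of $\ov z$ to $A$ is supported in $D_1\times\Int D^b$, for some closed ball $D_1\subset\Int D^a$ around the origin. The cohomology of $A$ with these supports is one-dimensional, and is detected on the disk $\Int D^a\times\{0\}$. Therefore $\ov z|_A=\mu\theta$, where $\mu$ is, up to a nonzero factor, the value of $z$ on this disk. Up to a nonzero factor, this value is also $\langle z,\theta'\rangle$. So $\mu\neq0$.

As $A\cap A'$ is regular and contractible, the map $F^a(\Int P)\to F^a(A)\oplus F^a(A')$ is injective. Comparing with \eqref{eq:restrictions}, we find
$$\tilde x|_{\Int P}=\mu^{-1}\,\ov z.$$
By symmetry, $\tilde y|_{\Int P}$ is the image of a class $z'\in\HH^b_{\mathrm c}(\Int P;\bG_\Lambda)$.

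\smallskip
$\bullet$ \emph{The intersection number.} By the previous step, $\tilde x$ vanishes on $\partial P$, which is the link of $\mathtt w$. Since $F$ is reduced, the germ of $\tilde x$ at $\mathtt w$ is zero. So $\tilde x$ is the extension by zero of a class
$$u\in\HH^a_{\mathrm c}(\Int P;\bF_\Lambda)\cong\HH^a_{\mathrm c}(\Lambda\setminus\{\mathtt w\};\bF_\Lambda).$$
Computing on $\Int P$, we obtain
$$\langle\tilde x,\tilde y\rangle=\langle u,\tilde y\rangle=\langle u,z'\rangle=\langle\tilde x,z'\rangle=\mu^{-1}\langle z,z'\rangle=\mu^{-1}\langle z,\tilde y\rangle=\mu^{-1}\langle z,\theta'\rangle=\mu^{-1}.$$
This contradicts \eqref{eq:zero}.
\end{proof}

\section{Theories on filtered polyhedra. Theorem~\ref{thm:B}.}\label{sec:B}

When the formal dimension is free, more test spaces are available, and duality is no longer needed.

\begin{theorem}\label{thm:B}
Let $F$ be a reduced theory on $\Fil$. For each $c\geq1$, there is $e(c)\in\mathbb N\cup\{\infty\}$ with the following property. For every compact filtered polyhedron $L$ of formal dimension $c-1$, the restriction $F^j(\rc L)\to F^j(L)$ is an isomorphism if $j<e(c)$, and $F^j(\rc L)=0$ if $j>e(c)$.
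\end{theorem}

In this section, compact filtered polyhedra have formal dimension $c-1$, and we write $W$ for $W_F$. The next lemma produces classes of degree $k-1$ from a class of degree $k$, in the manner of Steenrod's functional operations.

\begin{lemma}\label{lem:secondary}
Let $k\geq1$, and suppose that $W^k(L)\neq0$ for some $L$. Let $N$ be compact and let $\alpha$ be a PL embedding of $S^{k-1}$ in its regular part. If the linear form
$$\alpha^*\colon F^{k-1}(N)\longrightarrow\widetilde H^{k-1}(S^{k-1})\cong\K$$
is nonzero, then its restriction to $W^{k-1}(N)$ is nonzero.
\end{lemma}

\begin{proof}
Let $x\in F^k(\rc L)$ have a nonzero restriction to $L$. Choose $M=M_0\cup h\subset L$ as in Corollary~\ref{cor:handle}, and let $o$ be the center of the core of $h$. Form the space
$$Y=N\cup(S^{k-1}\times[0,1])\cup M_0,$$
where the cylinder is regular, and is glued to $N$ along $\alpha$ and to $M_0$ along the attaching sphere of $h$. Let $f\colon(Y,N)\to(L,o)$ be the stratified map which collapses $N$ to $o$, sends the cylinder radially onto the core of $h$, and is the inclusion on $M_0$.

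By excision and homotopy, $f$ induces an isomorphism $F^k(M)=F^k(M,o)\cong F^k(Y,N)$. So the image $\eta$ of $x|_M=[h]$ is nonzero. It is the image of a generator $s\in\widetilde H^{k-1}(S^{k-1})$ under the connecting map of the pair $\big((S^{k-1}\times[0,1])\cup M_0,\;S^{k-1}\times\{0\}\big)$. If we use $s$ to identify $\widetilde H^{k-1}(S^{k-1})$ with $\K$, the connecting map of $(Y,N)$ is therefore
\begin{equation}\label{eq:delta}
\delta(y)=\alpha^*(y)\,\eta,\qquad y\in F^{k-1}(N).
\end{equation}
By hypothesis $\eta$ lies in the image of $\delta$, so it maps to zero in $F^k(Y)$.

Since $F$ is reduced, $F^k(\rc\{o\})=0$, and $x$ lifts to $F^k(\rc L,\rc\{o\})$. Pull a lift back along the cone of $f$. We get a class $\xi\in F^k(\rc Y,\rc N)$ which restricts to $\eta$. Its image in $F^k(\rc Y)$ vanishes on $Y$, hence is zero because $F$ is reduced. Thus $\xi$ is the coboundary of a class in $F^{k-1}(\rc N)$. The restriction $w\in W^{k-1}(N)$ of this class satisfies $\delta(w)=\eta$, and \eqref{eq:delta} gives $\alpha^*(w)=1$.
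\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $e(c)$ be the supremum of the integers $k$ such that $W^k(L)\neq0$ for some $L$. It suffices to prove that, if $k\geq1$ is such an integer, then
$$W^{k-1}(B)=F^{k-1}(B)\quad\text{for every compact }B.$$
Indeed, the case $B=S^{k-1}$ then shows that $k-1$ is again such an integer, and we conclude by descending induction.

\smallskip
$\bullet$ \emph{An acyclic space containing $B$.} After a barycentric subdivision, the codimension of an open simplex of $B$ is the least codimension of its vertices. Let $\Delta\supset B$ be the simplex spanned by all the vertices of $B$, filtered by the same rule. It is the closed cone, not necessarily standard, on the face opposite to a vertex of largest codimension. Removing the singular vertices one at a time in this way, and using that $F$ is reduced, we see that $F^*(\Delta)$ injects into the cohomology of a regular simplex or of the empty set. So $F^*(\Delta)$ is spanned by $1$.

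Let $X=(B\times[0,1])\cup(\Delta\times\{1\})$, and identify $B$ with $B\times\{0\}$. A class of $B$ which extends to $X$ is a multiple of $1$, and so lies in $W(B)$.

\smallskip
$\bullet$ \emph{Conclusion.} Suppose that $W^{k-1}(B)\neq F^{k-1}(B)$. Then
$$S=\{\delta y\mid y\in F^{k-1}(B)\setminus W^{k-1}(B)\}\subset\HH^k(X,B;\bF_X)$$
is a nonempty set of nonzero classes, and $\Delta\times\{1\}$ is a carrier. Proposition~\ref{prop:handle} gives subpolyhedra $B\subset N\subset N\cup h\subset X$, with $h$ a regular handle of index $k$, such that
\begin{enumerate}[(i)]
\item each class in $F^{k-1}(B)$ which extends to $N\cup h$ lies in $W^{k-1}(B)$,
\item there is $y\in F^{k-1}(N)$ with $y|_B\notin W^{k-1}(B)$.
\end{enumerate}
Let $\alpha$ be the attaching sphere of $h$. A class in $F^{k-1}(N)$ extends to $N\cup h$ if and only if it is killed by $\alpha^*$. Hence $\alpha^*(y)\neq0$. By Lemma~\ref{lem:secondary}, there is $w\in W^{k-1}(N)$ with $\alpha^*(w)=\alpha^*(y)$. Then $(y-w)|_B\in W^{k-1}(B)$ by (i), and $w|_B\in W^{k-1}(B)$ by functoriality. This contradicts (ii).
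\end{proof}

\section{Uniqueness of intersection cohomology. Theorem~\ref{thm:C}.}\label{sec:C}

We say that $F$ is \emph{self-dual on} an $n$-dimensional pseudomanifold $X$ if $\bF_X\cong(\mathbb D\bF_X)[-n]$.

\begin{theorem}\label{thm:C}
Let $F$ be a reduced theory on $\Psm$ which has a dual, or any reduced theory on $\Fil$.
\begin{enumerate}[\rm (a)]
\item Suppose that $F$ is self-dual on a pseudomanifold $X$. For each link $L$ of $X$, of dimension $c-1$, one has
$$F^j(\rc L)=\begin{cases}F^j(L)&\text{if }2j<c-1,\\0&\text{if }2j>c-1.\end{cases}$$
If moreover $X$ is a Witt space, then $\bF_X\cong\bP_{\ov m}$.
\item Suppose that $\dim F^j(X)=\dim F^{\dim X-j}(X)$ for all $j$ and all compact Witt spaces $X$. Then there are isomorphisms
$$F^*(X)\cong\IH^*_{\ov m}(X)$$
for all compact Witt spaces, which commute with stratified maps.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ be a link of $X$, of dimension $c-1$. Set $b_j=\dim F^j(L)$ and $w_j=\dim W^j_F(L)$. We claim that, in both cases,
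\begin{equation}\label{eq:half}
w_j+w_{c-1-j}=b_j=b_{c-1-j}.
\end{equation}
In case (a), this is Lemma~\ref{lem:duality}. In case (b), $L$ and $\Sigma L$ are compact Witt spaces. So $b_j=b_{c-1-j}$. Since $F$ is reduced, the Mayer--Vietoris sequence gives
$$\dim F^j(\Sigma L)=w_j+b_{j-1}-w_{j-1}.$$
The equality $\dim F^j(\Sigma L)=\dim F^{c-j}(\Sigma L)$ then says that the integer $w_j+w_{c-1-j}-b_j$ does not change when $j$ is replaced by $j-1$. This integer is zero for $j<0$, which proves \eqref{eq:half}.

Let $2j>c-1$. If $w_j\neq0$, then $c-1-j<j\leq e(c)$, and Theorem~\ref{thm:A} or Theorem~\ref{thm:B} gives $w_{c-1-j}=b_{c-1-j}$. This contradicts \eqref{eq:half}. Hence $w_j=0$, and \eqref{eq:half} gives $w_{c-1-j}=b_{c-1-j}$. The formula displayed in (a) is thus proved, in both cases.

Let $X$ be a Witt space. We show that $\bF_X\cong\bP_{\ov m}$ on $X^{\leq c}$, by induction on $c$. The case $c=0$ is Lemma~\ref{lem:sheaf}(a). If $L$ is a link of dimension $c-1$, the induction hypothesis gives $F^*(L)\cong\IH^*_{\ov m}(L)$. For $c$ odd, this group vanishes in degree $(c-1)/2$. So $\bF_X$ satisfies \eqref{eq:cone} in codimension $c$, with $\ov p=\ov m$, and the characterization of the Deligne sheaf completes the induction. For compact $X$, Lemma~\ref{lem:sheaf}(b) gives $F^*(X)\cong\IH^*_{\ov m}(X)$.

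It remains to check naturality. We normalize the isomorphisms so that they are the identity of the constant sheaf on the regular part. Let $f\colon X\to Y$ be a stratified map between Witt spaces. Both $F$ and $\widetilde N^*_{\ov m}$ give morphisms $f^{-1}\bP_{\ov m}\to\bP_{\ov m}$ which extend the identity on the regular part of $X$. Since $\ov m$ is nondecreasing, the stalks of $f^{-1}\bP_{\ov m}$ at the points of codimension $c$ vanish in degrees greater than $\ov m(c)$. By the adjunctions for direct images and truncations, applied to each step of Deligne's construction, such an extension is unique. So the two morphisms agree.
\end{proof}

Let now $R$ be a principal ideal domain. Theories with coefficients in $R$, and their duals, are defined as before. We call such a theory \emph{reduced} if the maps $F(\rc L)\to F(L)$ have left inverses in the derived category of $R$. For a field, this is Definition~\ref{def:theory}. The blown-up complex $\widetilde N^*_{\ov p}(-;R)$ has this property, since a complex of $R$-modules is quasi-isomorphic to its cohomology.

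M.~Goresky and P.~Siegel \cite{GS} obtain Poincar\'e duality over $\Z$ under a condition on the torsion of the links; see also \cite[Section 13]{CST}. No other choice of a reduced theory with a dual removes this condition.

\begin{corollary}\label{cor:pid}
Let $F$ be a reduced theory on $\Psm$, with coefficients in $R$, which has a dual. Suppose that $F$ is self-dual on a pseudomanifold $X$ whose strata have even codimension. Then $\bF_X$ is the Deligne sheaf $\bP_{\ov m}$ over $R$, and $\IH^{c/2}_{\ov m}(L;R)$ is torsion free for each link $L$ of dimension $c-1$.
\end{corollary}

\begin{proof}
By induction on the codimension, the stalks of $F$ are perfect complexes. Let $\K$ be the quotient of $R$ by a maximal ideal. Using a functorial free resolution, we form the theory $F\otimes^{\mathbf L}_R\K$. It is reduced, has a dual and is self-dual on $X$.

Let $L$ be a link of dimension $c-1$. Set $m=c/2-1$ and $T=F(\rc L)$, and let $C$ be the mapping cone of $T\to F(L)$. By Theorem~\ref{thm:C}(a), the cohomology of $T\otimes^{\mathbf L}_R\K$ lies in degrees at most $m$, and that of $C\otimes^{\mathbf L}_R\K$ in degrees at least $m+1$. This holds for every $\K$. By the universal coefficient formula, $H^j(T)=0$ for $j>m$, $H^j(C)=0$ for $j\leq m$, and $H^{m+1}(C)$ is torsion free. The first two statements give \eqref{eq:cone}. The third one concludes the proof, since $H^{m+1}(C)=F^{m+1}(L)$.
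\end{proof}

\section{Remarks on the hypotheses.}\label{sec:remarks}

We end with two examples and a question which we have not settled.

\begin{example}[The degree $e(c)$]
Let $F=\widetilde N^*_{\ov m}(-;\Z)\otimes^{\mathbf L}\Z/2$. This is a reduced theory on $\Psm$. The Verdier dual of the integral sheaf $\bP_{\ov m}$ is given by Deligne's construction for $D\ov m$, with truncations which also keep the torsion in the next degree \cite{Fr}. As in Example~\ref{ex:deligne}, this construction is functorial, so $F$ has a dual. For $c=4$, one finds
$$F^1(\rc(S^1\times S^2))\neq0,\qquad F^1(\rc\,\R P^3)=0,\qquad F^1(\R P^3)\neq0.$$
Thus $e(4)=1$, and neither conclusion of Theorem~\ref{thm:A}(a) holds for all links in this degree.
\end{example}

\begin{example}[Theories which are not reduced]
Let $\ov p\leq\ov q$ be distinct GM-perversities. Let $J$ be the mapping cone of $\widetilde N^*_{\ov p}\to\widetilde N^*_{\ov q}$, and let $J'$ be the homotopy fiber of $\widetilde N^*_{D\ov q}\to\widetilde N^*_{D\ov p}$. The associated sheaves are supported on the singular set and are dual to each other. So $\widetilde N^*_{\ov m}\oplus J\oplus J'$ is a theory which has a dual and is self-dual on Witt spaces. Theorem~\ref{thm:C} therefore fails for theories which are not reduced.
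\end{example}

\begin{remark}
The cone $\rc\Lambda$ of Section~\ref{sec:A} need not be a Witt space, and the spaces of Section~\ref{sec:B} need not be pseudomanifolds. We do not know whether Theorem~\ref{thm:C} holds for a reduced theory which is defined only on Witt spaces.
\end{remark}

\end{document}
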